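\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\P}{\mathbb{P}}
\begin{document}
\title{Asymptotic normality of sums and kernel density estimators for random fields with size-dependent mixing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The central limit theorems of Bolthausen and Dedecker for random fields, and that of El Machkouri for the kernel density estimator, assume that one site is almost independent of the whole distant field. We show that its dependence on $l$ distant sites may grow with $l$, and we find the critical growth exponents. Dedecker's theorem remains true on cubes, with the same summability condition, when $\alpha_{1,\infty}(m)$ is replaced by $\sup_l l^{-\tau}\alpha_{1,l}(m)$ for any $\tau<1/2$. The density estimator remains asymptotically normal, under minimal bandwidth conditions, for any $\tau<1$. These statements are false for $\tau>1/2$ and $\tau>1$ respectively. We also determine the critical decay exponent for both theorems under the conditions $\alpha_{k,l}(m)\leq Ck^{\tau_1}l^{\tau_2}m^{-a}$, $\tau_1+\tau_2\geq1$, used in spatial statistics.
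\end{abstract}

\section{Introduction and main results}
Let $(X_i)_{i\in\Z^d}$ be a strictly stationary real random field and let $\Lambda_n=\{1,\dots,n\}^d$. If $X_0$ has a density $f$, the estimator of Rosenblatt \cite{Ros} and Parzen \cite{Par} is
$$
f_n(x)=\frac{1}{n^db_n}\sum_{i\in\Lambda_n}K\left(\frac{x-X_i}{b_n}\right).
$$
For independent data it is asymptotically normal as soon as $b_n\to0$ and $n^db_n\to\infty$. Extensions to dependent data are due to Bosq, Merlev\`ede and Peligrad \cite{BMP} and Wu and Mielniczuk \cite{WM} for time series, to Tran \cite{Tran} and El Machkouri \cite{EM} for strongly mixing fields, and to Wang and Woodroofe \cite{WW} and El Machkouri \cite{EM2} for functions of i.i.d.\ fields.

Write $|i|$ for the maximum norm on $\Z^d$, $\rho$ for the associated distance between sets, and $\F_A=\sigma(X_i;\,i\in A)$. The strong mixing coefficients are
$$
\alpha_{k,l}(m)=\sup|\P(E\cap F)-\P(E)\P(F)|,
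$$
the supremum being over $E\in\F_A$ and $F\in\F_B$ with $|A|\leq k$, $|B|\leq l$ and $\rho(A,B)\geq m$. Two kinds of assumptions appear in the literature.

The first kind bounds $\alpha_{1,\infty}$, as in Bolthausen \cite{Bol}. Dedecker \cite{Ded} proved the central limit theorem for partial sums when $\sum_j\int_0^{\alpha_{1,\infty}(|j|)}Q_{X_0}^2(u)\,du<\infty$, where $Q_{X_0}(u)=\inf\{t\geq0:\P(|X_0|>t)\leq u\}$. El Machkouri \cite{EM} obtained Parzen's theorem for all bandwidths when $\sum_m m^{2d-1}\alpha_{1,\infty}(m)<\infty$.

The second kind lets the coefficients grow with the sizes of the sets:
\begin{equation}\label{poly}
\alpha_{k,l}(m)\leq C\,k^{\tau_1}\,l^{\tau_2}\,m^{-a}\qquad(1\leq k\leq l,\ m\geq1).
\end{equation}
Size-dependent conditions go back to work on Gibbs fields (see \cite{Tak,Nah}) and are standard in spatial estimation \cite{Tran,CTW,HLT}. They have led to stronger requirements on the rate or on the bandwidth. For instance, the usual Stein argument needs $n^{d/2}\alpha_{1,n^d}(m)\to0$ for some $m=o(\sqrt n)$, that is, $a>d(2\tau_2+1)$ (compare \cite{Nah}).

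We ask how much growth the two limit theorems really tolerate. For $\theta\in\{1/2,1\}$, consider the following condition.
\begin{itemize}
\item[$\mathbf{M}(\theta)$] There are $\varepsilon\in(0,1/2]$ and a nonincreasing $\varphi$ with $\sum_m m^{2\theta d-1}\varphi(m)<\infty$ such that
$$
\min_{1\leq k\leq l}k^{-\theta}\alpha_{k,l}(m)\leq l^{\theta-\varepsilon}\varphi(m)\qquad\text{whenever } 1\leq l\leq m^{d(1+\varepsilon)}.
$$
\end{itemize}
Only finite sets occur in $\mathbf M(\theta)$. The choice $l=1$ gives $\alpha_{1,1}\leq\varphi$. The choice $k=1$ shows that $\mathbf M(\theta)$ holds if, for some $\tau<\theta$,
\begin{equation}\label{onepoint}
\sum_{m\geq1}m^{2\theta d-1}\,\sup_{l\geq1}\frac{\alpha_{1,l}(m)}{l^{\tau}}<\infty.
\end{equation}
The conditions of \cite{Ded} and \cite{EM} imply \eqref{onepoint} with $\tau=0$, for $\theta=1/2$ and $\theta=1$ respectively.

\begin{Th}\label{sums}
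Assume that $\E X_0=0$, $\E X_0^2<\infty$, that $\mathbf M(1/2)$ holds, and that
\begin{equation}\label{quantile}
\sum_{j\neq0}\int_0^{\alpha_{1,1}(|j|)}Q_{X_0}^2(u)\,du<\infty.
\end{equation}
Then $n^{-d/2}\sum_{i\in\Lambda_n}X_i$ converges in law to $\sqrt\eta\,\mathcal N$. Here $\eta\geq0$ is a shift invariant random variable with mean $\sigma^2=\sum_j\E(X_0X_j)$, and $\mathcal N$ is standard normal and independent of $\eta$. If the field is ergodic, or if $\alpha_{2,2}(m)\to0$, then $\eta=\sigma^2$.
\end{Th}

For bounded fields, \eqref{quantile} follows from $\mathbf M(1/2)$. For density estimation we fix distinct points $x_1,\dots,x_p$ and make the following assumptions.
\begin{itemize}
\item[\textbf{(A1)}] $X_0$ has a density $f$ which is continuous at $x_1,\dots,x_p$.
\item[\textbf{(A2)}] The pairs $(X_0,X_j)$, $j\neq0$, have densities which are bounded on compact sets, uniformly in $j$.
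\item[\textbf{(A3)}] $K$ is a bounded probability kernel with compact support.
\item[\textbf{(A4)}] $b_n\to0$ and $n^db_n\to\infty$.
\end{itemize}
The boundedness of $K$ and the uniformity in (A2) are also used in the proof in \cite{EM}.

\begin{Th}\label{kde}
Under \emph{(A1)--(A4)} and $\mathbf M(1)$, the vector
$$
(n^db_n)^{1/2}\big(f_n(x_s)-\E f_n(x_s)\big)_{1\leq s\leq p}
$$
converges in law to a centered normal vector with independent coordinates of variances $f(x_s)\int K^2$.
\end{Th}

Our last result shows that both theorems give the best possible exponents.

\begin{Th}\label{sharp}
Let $\tau_1,\tau_2\geq0$ with $\tau_1+\tau_2\geq1$, and put
$$
a_\theta=d\,\max\{2\theta,\ \tau_2+\min(\tau_1,\theta)\}.
$$
\begin{itemize}
\item[(i)] If $a>a_\theta$, then \eqref{poly} implies $\mathbf M(\theta)$.
\item[(ii)] If $0<a<a_{1/2}$, there is a centered stationary field with finite moments of all orders which satisfies \eqref{poly} and for which $n^{-d/2}\sum_{i\in\Lambda_n}X_i$ does not converge to a normal law.
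\item[(iii)] If $0<a<a_1$, there are a stationary field and bandwidths satisfying \eqref{poly} and \emph{(A1)--(A4)}, with $x_1=0$ and $K=\frac12\mathbf 1_{[-1,1]}$, for which $(n^db_n)^{1/2}(f_n(0)-\E f_n(0))$ does not converge to a normal law.
\end{itemize}
\end{Th}

\noindent\textbf{Remark 1.} Let $\tau>\theta$, and take $\tau_1=1$, $\tau_2=\tau$ and $2\theta d<a<a_\theta$. Theorem \ref{sharp} shows that \eqref{onepoint} is then insufficient. So the critical growth exponent is $1/2$ for sums and $1$ for the density estimator.

\medskip
\noindent\textbf{Remark 2.} The gain is already visible for a Gaussian field whose spectral density is bounded below and whose covariances are positive and of exact order $|j|^{-a}$, $a>d$. By \cite{KR}, its mixing coefficients are comparable to maximal linear correlations. Hence $\alpha_{k,l}(m)\leq C\sqrt{kl}\,m^{-a}$, whereas correlating $X_0$ with the sum over a cube of side $m$ gives $\alpha_{1,\infty}(m)\geq c\,m^{d/2-a}$. The theorems of \cite{Bol,Ded} therefore need $a>3d/2$. Theorem \ref{sums} covers the whole short memory range $a>d$, which is known by Gaussian methods \cite{BM}.

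\medskip
\noindent\textbf{Remark 3.} We treat cubes only, as in \cite{EM}, while \cite{Bol,Ded} allow more general regions. We do not decide the boundary cases $\tau=\theta$ in \eqref{onepoint} and $a=a_\theta$ in \eqref{poly}.

\medskip
Under $\mathbf M(\theta)$ one cannot condition a short range interaction on the rest of the sample, which is the basic step in \cite{Ded,EM}. Instead we write $e^{\ii uS}$, for a block sum $S$, as an average of functions of few randomly sampled sites. This gives a covariance inequality similar to Newman's inequality for associated fields \cite{New}. From it we deduce a bound on a logarithmic moment of block sums, telescoping a convex function as in Dedecker and Rio \cite{DR}. That bound lets us compare quadratic variations along doubly exponential scales, and McLeish's argument \cite{McL} concludes. The main counterexample uses parity constraints, an idea familiar from $N$-tuplewise independent sequences \cite{BP}.

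\section{Proofs}
Theorems \ref{sums} and \ref{kde} are proved in a common setting. Let $\xi_i=\phi(X_i)$ and $\chi_i=\mathbf 1_{J}(X_i)$, where $|\phi|\leq\mathbf 1_J$. We assume that, for some $b\in(0,1]$ and $C_0\geq1$,
\begin{equation}\label{setting}
\E\chi_0\leq C_0b,\qquad\sum_{j}\big(|\Cov(\xi_0,\xi_j)|+|\Cov(\chi_0,\chi_j)|\big)\leq C_0b.
\end{equation}
The positive constants $C,c$ may depend on $d,C_0,\varepsilon,\varphi$ and on fixed exponents, but not on $b$ or on the sets and scales considered. Put
$$
S(A)=\sum_{i\in A}(\xi_i-\E\xi_i),\qquad\nu(A)=\sum_{i\in A}\chi_i.
$$
Both have variance at most $C_0b|A|$. With $L(x)=\log(e+|x|)$, let
$$
Z_n=\frac{S(\Lambda_n)}{\sqrt{n^db}},\quad\sigma_n^2=\E Z_n^2,\quad\mu_n(w)=\E(Z_n^2-w^2)_+,\quad H_r=\E\big(Z_{2^r}^2L^2(Z_{2^r})\big).
$$
Note that $\mu_{2^r}(w)\leq H_r/L^2(w)$, and that $\|Z_n-Z_{n'}\|_2\to0$ if $n'/n\to1$. The \emph{$m$-core} of a cube is the set of its sites at distance at least $m$ from its complement.

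The next four lemmas use only \eqref{setting}. They are proved in the annex.

\begin{lemma}\label{sampling}
Let $|A|,|B|\leq V$, $\rho(A,B)\geq m$, $y>0$ and $W=Vb+\min(y,V)$. Let $k,l$ be positive integers.
\begin{itemize}
\item[(a)] If $|B|\leq l$, then
$$
\|\E(S(A)|\F_B)\|_1\leq C\Big(y\,\alpha_{k,l}(m)+\frac{Vb}{y}+Ve^{-cky^2/(VW)}\Big).
$$
\item[(b)] If $l\geq u^2VW$, then, with $y=\infty$ allowed,
$$
\big|\E\big(S(A)e^{\ii uS(B)}\big)\big|\leq C\Big(\max_{\Gamma\subset B,\,|\Gamma|\leq l}\|\E(S(A)|\F_\Gamma)\|_1+\frac{Vb}{y}+Ve^{-clW/V}\Big).
$$
\end{itemize}
\end{lemma}

For $V=2^{rd}\geq1/b$, define
$$
\Theta_r(z)=\max\frac{|\E(S(A)\sin(zS(B)/V))|}{zb},\qquad
I_r=\inf_{1/V\leq z_0\leq1}\Big(z_0^2+\int_{z_0}^{\sqrt{V/b}}\Theta_r(z)\frac{dz}{z}\Big),
$$
the maximum being over cubes $A\subset\Lambda_{2^r}$ and sets $B\subset\Lambda_{2^r}\setminus A$. The $m$-core of $A$ misses at most $2dm2^{-r}V$ sites. So $|\sin x|\leq|x|$ and the Cauchy--Schwarz inequality give
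\begin{equation}\label{corridor}
\Theta_r(z)\leq C(m2^{-r})^{1/2}+\frac1{zb}\max_{|A|,|B|\leq V,\ \rho(A,B)\geq m}\big|\E\big(S(A)e^{\ii zS(B)/V}\big)\big|.
\end{equation}

\begin{lemma}\label{entropy}
Let $0\leq s<r$ and $2^{rd}b\geq1$. Put
$$\Delta_{s,r}=b^{-1}\sum_{|j|<2^r}\min(1,|j|2^{-s})\,|\Cov(\xi_0,\xi_j)|.$$
Then
$$
\sqrt{H_r}\leq C+\sqrt{H_s+e_{s,r}},\qquad\text{where}\quad e_{s,r}=Cr^2\Delta_{s,r}+Cr2^{(r-s)d}I_r.
$$
\end{lemma}

Since $\sqrt{(x+y)^2+e}\leq x+\sqrt{y^2+e}$ for $x,y,e\geq0$, iteration along $r_0<\dots<r_j$ yields
\begin{equation}\label{iterate}
H_{r_j}\leq Cj^2+2H_{r_0}+2\sum_{i=1}^je_{r_{i-1},r_i}.
\end{equation}

When $h$ divides $n$, we tile $\Lambda_n$ by cubes $A_c$ of side $h$ and put
$$\Q(h,n)=\frac1{n^db}\sum_cS(A_c)^2.$$
We also define
$$
\pi(m,n)=\max_{\substack{A,B\subset\Lambda_n\\ \rho(A,B)\geq m}}\frac{\|\E(S(A)|\F_B)\|_1}{\sqrt{n^db}},\qquad
\omega(h,n)=\min_{1\leq m\leq h}\Big\{\sqrt{\frac mh}+\Big(\frac nh\Big)^d\pi(m,n)\Big\}.
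$$

\begin{lemma}\label{variation}
If $h$ divides $h'$, $h'$ divides $n$ and $w\geq1$, then
$$
\|\Q(h',n)-\Q(h,n)\|_1\leq|\sigma_{h'}^2-\sigma_h^2|+C\big(\mu_h(w)+\mu_{h'}(w)+w\,\omega(h,n)+w^2(h'/n)^{d/2}\big).
$$
\end{lemma}

\begin{lemma}\label{clt}
Let $\phi,J,b,h,h',n$ vary along a sequence, with $C_0$ fixed, $h$ dividing $h'$ and $n$, and $h'/n\to0$. Assume that $\omega(h,n)\to0$ and that $\mu_h(t(n/h)^{d/2})\to0$ for each $t>0$. Assume also that $\Q(h,n)-\eta'\to0$ in probability, where the variables $\eta'\geq0$ are $\F_{\Lambda_{h'}}$-measurable and converge in law to $\eta$. Then $Z_n$ converges in law to $\sqrt\eta\,\mathcal N$.
\end{lemma}

In both proofs we shall check that
\begin{equation}\label{pi}
\pi(m,n)\leq Cn^{-\varepsilon/4}(n/m)^{2d}\qquad\text{if } m\leq n\leq m^{1+\varepsilon}\text{ and } n^db\geq1.
\end{equation}
We record its consequences first. Let $0<\delta\leq\delta_1:=\varepsilon/(100d)$. Taking $m=\lceil h^{1-\delta}\rceil$, we get
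\begin{equation}\label{omega}
\omega(h,n)\leq Ch^{-\delta/2}\qquad\text{if } h\leq n\leq h^{1+5\delta}\text{ and } n^db\geq1.
\end{equation}
For a large integer $R_0$, define the scales
\begin{equation}\label{scales}
R_j=\lfloor(1+\delta)^jR_0\rfloor,\qquad h_j=2^{R_j},
\end{equation}
so that $h_{j+4}\leq h_j^{1+5\delta}$. Suppose that $h_2^db\geq1$. Apply Lemma \ref{variation} to $(h_j,h_{j+1},h_{j+2})$ with $w=h_j^{\delta/8}$, and average over translates. For every multiple $n$ of $h_{j+2}$, this gives
\begin{equation}\label{chain}
\|\Q(h_{j+1},n)-\Q(h_j,n)\|_1\leq q_j:=|\sigma^2_{h_{j+1}}-\sigma^2_{h_j}|+C\Big(\frac{H_{R_j}}{R_j^2}+\frac{H_{R_{j+1}}}{R_{j+1}^2}+h_j^{-\delta/4}\Big).
\end{equation}
In the formula $\sigma_h^2=b^{-1}\sum_i\prod_{s\leq d}(1-|i_s|/h)_+\Cov(\xi_0,\xi_i)$, the weights increase with $h$. Hence
\begin{equation}\label{sumq}
\sum_{j\geq0}q_j\leq\frac1b\sum_{i\neq0}|\Cov(\xi_0,\xi_i)|+C\sum_{j\geq0}\frac{H_{R_j}}{R_j^2}+Ch_0^{-\delta/4}.
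\end{equation}

\bigskip
\noindent\textbf{Proof of Theorem \ref{sums}.} We first treat $\xi_i=\phi(X_i)$ with $|\phi|\leq1$. Since $|\Cov(\xi_0,\xi_j)|\leq4\varphi(|j|)$, condition \eqref{setting} holds with $b=1$ and $J=\R$.

\medskip
\emph{Step 1: covariance bounds.} Let $V\geq2$ and $l\leq m^{d(1+\varepsilon)}$, and let $k$ attain the minimum in $\mathbf M(1/2)$. In Lemma \ref{sampling}(a) we have $W\leq2V$. Choose $y=C_1Vl^{\varepsilon/2}(k^{-1}\log V)^{1/2}$, with $C_1$ so large that the last term is at most $1/V$. For $|B|\leq l$ we obtain
\begin{equation}\label{cond1}
\|\E(S(A)|\F_B)\|_1\leq C\,\frac{l^{(1-\varepsilon)/2}}{\sqrt{\log V}}\big(1+V\varphi(m)\log V\big).
\end{equation}
As $\varphi(m)\leq Cm^{-d}$, the case $l=V=n^d$ gives \eqref{pi}.

Put $\varphi_r^*=2^{-r}\sum_{m\leq2^r}m^d\varphi(m)$. Then $\sum_r\varphi_r^*<\infty$. Since $\varphi$ is monotone, we have for $V=2^{rd}$ and $m\leq2^r$
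$$V\varphi(m)\leq C(2^r/m)^{d+1}\varphi_r^*.$$
Let $\gamma=\varepsilon/(20d)$. For $0<z\leq\sqrt V$, take
$$
l=\lceil2z^2+C_2r\rceil,\qquad m=\lceil2^rl^{-4\gamma}\rceil.
$$
For large $r$ we have $l\leq CV\leq m^{d(1+\varepsilon)}$. Lemma \ref{sampling}(b) applies with $u=z/V$ and $y=\infty$, and its last term is at most $1/V$ if $C_2\geq1$ is large. By \eqref{corridor} and \eqref{cond1},
$$
\Theta_r(z)\leq Cl^{-2\gamma}+\frac Cz\sqrt{\frac lr}\;l^{-\varepsilon/2}\big(1+r\varphi_r^*\,l^{4\gamma(d+1)}\big)\leq C(1+r\varphi_r^*)\max(1,1/z)\,l^{-2\gamma}.
$$
Now $l\geq\sqrt r\max(1,z)$. The choice $z_0=r^{-\gamma/2}$ therefore gives
\begin{equation}\label{I1}
I_r\leq Cr^{-\gamma/2}(1+r\varphi_r^*).
\end{equation}
This extends to small $r$ because $\Theta_r\leq C_0$.

\medskip
\emph{Step 2: the logarithmic moment.} Let $R$ be large and $p=\lfloor\gamma\log_2R/(4d)\rfloor$, so that $2^{pd}\leq R^{\gamma/4}$. Apply \eqref{iterate} to the arithmetic progression of step $p$ which starts at $r_0\in[0,p)$ and ends at $R$. There are at most $R/p$ steps, and $H_{r_0}\leq Cp^2$. By \eqref{I1},
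$$\sum_{r\leq R}r2^{pd}I_r\leq CR^{2-\gamma/4}.$$
For fixed $j\neq0$, the sum of $r^2\min(1,|j|2^{p-r})$ over the terms $r$ of the progression with $2^r>|j|$ is at most $C(p+\log|j|)^2$. Consequently
$$
\frac{H_R}{R^2}\leq\frac{C}{\log^2R}+C\sum_{m<2^R}m^{d-1}\varphi(m)\frac{\log^2m}{R^2}.
$$
Take $\delta=\delta_1$ and a fixed large $R_0$ in \eqref{scales}. Since $R_j$ grows geometrically,
$$
\sum_j\frac{H_{R_j}}{R_j^2}\leq C\sum_j\frac1{(j+1)^2}+C\sum_mm^{d-1}\varphi(m)<\infty.
$$
By \eqref{sumq}, $\sum_jq_j<\infty$.

\medskip
\emph{Step 3: the limit.} By the ergodic theorem for the shifts in $h_j\Z^d$, $\Q(h_j,n)$ converges in $L^1$ to some $\eta_j$ as $n\to\infty$ along multiples of $h_j$. By \eqref{chain}, $\|\eta_{j+1}-\eta_j\|_1\leq q_j$, so $\eta_j$ converges in $L^1$ to some $\eta$.

A unit shift changes $Z_{h_j}^2$, and hence $\eta_j$, by $O(h_j^{-1/2})$ in $L^1$. Thus $\eta$ is measurable for the invariant $\sigma$-algebra $\mathcal I$, and
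\begin{equation}\label{eta}
\eta=\lim_j\E(\eta_j|\mathcal I)=\lim_j\E(Z_{h_j}^2|\mathcal I)\quad\text{in }L^1.
\end{equation}
In particular $\E\eta=\sum_i\Cov(\xi_0,\xi_i)$. If $\alpha_{2,2}(m)\to0$, the spatial averages of a bounded function of two sites have variance tending to zero. The conditional expectations in \eqref{eta} are then constant, and so is $\eta$.

Given $n$, define $N$ by $h_{N+3}\leq n<h_{N+4}$, and put $h=h_N$, $h'=h_{N+2}$. As $h'/n\to0$, we may round $n$ down to a multiple of $h'$. For fixed $j$ and large $n$,
$$
\|\Q(h,n)-\eta\|_1\leq2\sum_{i\geq j}q_i+\|\Q(h_j,n)-\eta_j\|_1.
$$
So $\Q(h,n)\to\eta$ in $L^1$, and likewise $\eta':=\Q(h,h')\to\eta$. Moreover $\omega(h,n)\to0$ by \eqref{omega}, and $\mu_h(t(n/h)^{d/2})\leq CH_{R_N}/R_N^2\to0$. Lemma \ref{clt} gives the convergence of $Z_n$.

\medskip
\emph{Step 4: unbounded fields.} Let $\phi_T(x)=\max(-T,\min(x,T))$. The variable $X_0-\phi_T(X_0)$ has quantile function $(Q_{X_0}-T)_+$. Rio's inequality \cite{Rio} states that $|\Cov(Y,Y')|\leq4\int_0^\alpha Q_YQ_{Y'}$, where $\alpha$ is the mixing coefficient of $\sigma(Y)$ and $\sigma(Y')$. With \eqref{quantile} and dominated convergence, it gives
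$$
\lim_{T\to\infty}\ \sup_n\ n^{-d}\operatorname{Var}\sum_{i\in\Lambda_n}(X_i-\phi_T(X_i))=0.
$$
The scales $h_j$ do not depend on $T$. By \eqref{eta}, the variables $\eta$ attached to the functions $\phi_T$ converge in $L^1$ as $T\to\infty$, and the theorem follows by approximation. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{kde}.} Write $b=b_n$. By the Cram\'er--Wold device it suffices to consider $\xi_i=\sum_s\lambda_sK((x_s-X_i)/b)$, with coefficients so small that $|\xi_i|\leq1$. Let $J$ be the union of the sets $x_s-b\operatorname{supp}K$.

We have $\E\chi_0\leq Cb$ and $\E(\chi_0\chi_j)\leq Cb^2$ for $j\neq0$. So every function dominated by $\mathbf 1_J$ has covariances at most $C\min(b^2,\varphi(|j|))$ at lags $j\neq0$. Also $\varphi(m)=o(m^{-2d})$. Cutting the sum at $|j|^d=t/b$, and letting $t\to0$ afterwards, we find
\begin{equation}\label{offdiag}
b^{-1}\sum_{j\neq0}\min(b^2,\varphi(|j|))\to0.
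\end{equation}
Hence \eqref{setting} holds, and $\sigma_h^2\to\eta:=\sum_s\lambda_s^2f(x_s)\int K^2$ uniformly in $h$. We must show that $Z_n$ converges in law to $\sqrt\eta\,\mathcal N$.

\medskip
\emph{Step 1: covariance bounds.} Let $Vb\geq1$ and $l\leq\min(V,m^{d(1+\varepsilon)})$. Let $\lambda$ be a fixed positive power of $V$, and let $g(l)=lb/(1+\sqrt{lb})$, which increases with $l$. Let $k$ attain the minimum in $\mathbf M(1)$, and take $y=\lambda V(1+\sqrt{kb})/k$ in Lemma \ref{sampling}(a). Then $Vb/y=g(k)/\lambda$ and $ky^2/(VW)\geq\lambda/2$. For $|B|\leq l$, this gives
\begin{equation}\label{cond2}
\|\E(S(A)|\F_B)\|_1\leq Cg(l)\Big(\frac1\lambda+\lambda\Big(\frac V{m^d}\Big)^2\,\frac{1+lb}{Vb}\,l^{-\varepsilon}\Big).
\end{equation}
With $l=V=n^d$ and $\lambda=V^{\varepsilon/2}$, we get \eqref{pi}.

Suppose next that $V=2^{rd}\geq b^{-1-\delta_1}$. Then $(1+lb)l^{-\varepsilon}/(Vb)\leq2V^{-\delta_1/2}$ for $l\leq V$. Put $\gamma=\delta_1/(20d)$ and $T=V^\gamma$. For $1/T\leq z\leq\sqrt{V/b}$, choose
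$$
u=\frac zV,\qquad y=\frac Tu,\qquad l=\min\big(V,\lceil T^2(z+z^2b)\rceil\big),\qquad m=\lceil2^r/T^2\rceil.
$$
Considering the cases $zb\leq1$ and $zb>1$, we see that $g(l)\leq CT^2zb$. If $l<V$, Lemma \ref{sampling}(b) applies, with $Vb/y=zb/T$ and $lW/V\geq T$. If $l=V$, we simply condition on $\F_B$. In both cases \eqref{corridor} and \eqref{cond2}, with $\lambda=T^3$, give
$$\Theta_r(z)\leq C/T+CT^{5+4d}V^{-\delta_1/2}\leq C/T.$$
Taking $z_0=1/T$, we obtain
\begin{equation}\label{I2}
I_r\leq CrV^{-\gamma}\qquad\text{if } V=2^{rd}\geq b^{-1-\delta_1}.
\end{equation}

\emph{Step 2: the initial scale.} Use the scales \eqref{scales} with $\delta=\gamma/2$, where $R_0$ is the largest integer such that $h_0^db\leq1/\log(1/b)$. Let $\bar\xi_i=\xi_i-\E\xi_i$. Since $\E|\bar\xi_i\bar\xi_j|\leq Cb^2$ for $i\neq j$, the variable $\Q(h_0,n)$ differs from $(n^db)^{-1}\sum_{i\in\Lambda_n}\bar\xi_i^{\,2}$ by $O(h_0^db)$ in $L^1$. The latter has variance $O(1/(n^db))$ by \eqref{offdiag}. Therefore
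\begin{equation}\label{base}
\|\Q(h_0,n)-\eta\|_1\to0\qquad\text{if $h_0$ divides $n$ and } n^db\to\infty.
\end{equation}
Write $\nu=\nu(\Lambda_{h_0})$. For small $b$ we have $|S(\Lambda_{h_0})|\leq\nu+1$, and $\E(\nu(\nu-1))\leq C(h_0^db)^2$. Thus
\begin{equation}\label{basetail}
|Z_{h_0}|\leq2(h_0^db)^{-1/2}\ \text{ on }\{\nu\leq1\},\qquad\E(Z_{h_0}^2\mathbf 1_{\nu\geq2})\to0.
\end{equation}
Since $L(Z_{h_0})\leq CR_0$ everywhere, this implies $H_{R_0}=o(R_0^2)$.

\medskip
\emph{Step 3: small samples.} Consider any sequence of sides $n$ with $n^db\to\infty$ and $n^d\leq b^{-1-3\delta_1}$. Round $n$ down to a multiple of $h_0$, and apply Lemma \ref{clt} with $h=h'=h_0$ and $\eta'=\eta$. Its assumptions follow from \eqref{omega} with $\delta_1$ in place of $\delta$, from \eqref{basetail} and from \eqref{base}. So $Z_n$ converges in law to $\sqrt\eta\,\mathcal N$. As $\E Z_n^2\to\eta$, the variables $Z_n^2$ are uniformly integrable.

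Let $j_0$ be the least integer with $(1+\delta)^{j_0}\geq1+2\delta_1$. The above applies to $n=h_j$ for $1\leq j\leq j_0$. Since $L(Z_{h_j})\leq CR_0$, we obtain $H_{R_j}=o(R_0^2)$ for all $j\leq j_0$.

\medskip
\emph{Step 4: large samples.} For $j>j_0$, \eqref{I2} gives $e_{R_{j-1},R_j}\leq CR_j^2\Delta_{R_{j-1},R_j}+C$. Also $\sum_j\Delta_{R_{j-1},R_j}\to0$ by \eqref{offdiag}. From \eqref{iterate} and the geometric growth of $R_j$,
$$
\sum_{j\geq0}\frac{H_{R_j}}{R_j^2}\leq o(1)+\frac C{R_0^2}+C\sum_{j>j_0}\Delta_{R_{j-1},R_j}\to0.
$$
Hence $\sum_jq_j\to0$ by \eqref{sumq}.

By Step 3 and a subsequence argument, we may assume that $n^d>b^{-1-3\delta_1}$, so that $n\geq h_3$. Define $N$, $h=h_N$ and $h'=h_{N+2}$, and round $n$, as in Step 3 of the previous proof. By \eqref{chain} and \eqref{base}, $\Q(h,n)\to\eta$ in $L^1$. The other assumptions of Lemma \ref{clt} are checked as before, and we conclude with $\eta'=\eta$. \hfill$\square$

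\bigskip
\noindent\textbf{Proof of Theorem \ref{sharp}.} For (i), take $k=1$ if $\tau_1\geq\theta$ and $k=l$ otherwise. Then $k^{-\theta}\alpha_{k,l}(m)\leq Cl^{a_\theta/d-\theta}m^{-a}$. So $\mathbf M(\theta)$ holds for small $\varepsilon$, with
$$\varphi(m)=Cm^{(1+\varepsilon)(a_\theta-2\theta d+\varepsilon d)-a}.$$

We prove (ii) and (iii) together. They correspond to $\theta=1/2$ and $\theta=1$. In (iii) it is enough to specify the bandwidth along a subsequence, keeping it constant until the next term.

\medskip
\emph{Case A: $a<2\theta d$.} Let $n_j$ increase rapidly and let $V_j=n_j^d$. Put $\beta_j=1$ if $\theta=1/2$ and $\beta_j=j^2/V_j$ if $\theta=1$, and let $p_j=j\beta_j/V_j$. Mark each translate of $\Lambda_{n_j}$ with probability $p_j/V_j$, independently over translates and levels $j$. We assume $\sum p_j\leq1/8$.

For $\theta=1/2$, let $X_i$ be the centered indicator that $i$ is covered by a marked cube. For $\theta=1$, let the $X_i$ be independent given the marks. We take $X_i$ uniform on $(-1,1)$ if $i$ is not covered, and uniform on $(\beta_j/2,\beta_j)$ if $j$ is the highest level covering $i$. The latter intervals are disjoint. Then (A1) holds at $0$ since $p_j/\beta_j\to0$, and (A2) holds since $\min(p_j,p_{j'})\leq\beta_j\beta_{j'}$.

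Let $\rho(A,B)\geq m$. Erasing the marks of the levels with $n_j>m$ turns $(X_i)_{i\in A}$ into a vector independent of the original $(X_i)_{i\in B}$. Hence
$$\alpha_{k,l}(m)\leq2k\sum_{n_j>m}p_j\leq Ckm^{-a}.$$
This implies \eqref{poly} because $\tau_1+\tau_2\geq1$.

Take a side $n$ with $n^d\sim V_j/p_j$, so that $(n^d\beta_j)^{1/2}\sim V_j/\sqrt j$. Count the sites of $\Lambda_n$ which are covered if $\theta=1/2$, or satisfy $|X_i|\leq\beta_j$ if $\theta=1$. The events that $\Lambda_n$ contains no marked cube of level $j$, and that it contains exactly one, both have probability tending to $1/e$. One passes from the first conditional law to the second by adding a uniformly placed cube.

Before this addition each site is counted with probability at most $1/4$. Afterwards all sites of the cube are counted. So the count increases by at least $V_j/2$ with probability at least $1/2$. The centered counts divided by $(n^d\beta_j)^{1/2}$ are therefore not tight.

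\medskip
\emph{Case B: $2\theta d\leq a<a_\theta$.} Decreasing $\tau_1$ if necessary, we may assume that $\tau_1\leq\theta$ and $a<d(\tau_1+\tau_2)$. Then $\tau_2>\theta$. Fix an even $q\geq4$ with $\theta(q-1)\geq\tau_2$. Fix also an odd $1$-Lipschitz function $\psi$ which is positive on $(0,1)$ and vanishes on $[1,\infty)$.

\smallskip
\emph{One scale.} Let $n$ be a large multiple of $2q$ and $V=n^d$.
\begin{itemize}
\item If $\theta=1/2$, let $G$ be an i.i.d.\ standard normal field, $b=1$ and $e(x)=y(x)=x$.
\item If $\theta=1$, let $G$ be i.i.d.\ uniform on $(-1,1)$, $b=V^{-1}\log n$, and
$$e(x)=\mathbf 1_{b/2<|x|<b}-\mathbf 1_{b<|x|<3b/2},\qquad y(x)=\mathbf 1_{|x|\leq b}-b.$$
\end{itemize}
We define a random transformation $\Phi_n$ of configurations $x\in\R^{\Z^d}$. Give the sites i.i.d.\ uniform labels, and select the cube $c+\Lambda_n$ if the label of $c$ is the largest within distance $n$. The selected cubes are disjoint.

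Divide each selected cube $D$ into groups $\Gamma_1,\dots,\Gamma_q$ according to the residue of $i_1-c_1$ modulo $q$. Let $s_i=1$ on the first half of $D$ in the first coordinate, and $s_i=-1$ on the second half. Put
$$
\Sigma_t=(Vb)^{-1/2}\sum_{i\in\Gamma_t}s_ie(x_i),\qquad\Pi_D=\prod_{t=1}^q\psi(\Sigma_t).
$$
With probability $\max(-\Pi_D,0)$, change the sign of $\Sigma_q$ as follows. If $\theta=1/2$, reflect $(x_i)_{i\in\Gamma_q}$ orthogonally in the hyperplane $\Sigma_q=0$. If $\theta=1$, replace $|x_i|$ by $2b-|x_i|$, keeping the sign of $x_i$, at each $i\in\Gamma_q$ with $e(x_i)\neq0$.

Both involutions preserve the law of $G$. So, given the selected cubes, $\Phi_nG$ has density $1+\Pi_D$ with respect to the law of $G$ on each of them, independently, and is unchanged elsewhere. The rule $\Phi_n$ is stationary and has range at most $2n$.

\smallskip
\emph{Dependence at one scale.} Let $m_t(F)=\E(\psi(\Sigma_t)\,|\,G_i,\,i\in F)$, computed under the i.i.d.\ law. Then $m_t(\emptyset)=0$. Deleting the sites of $F'$ from $\Sigma_t$ shows that
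$$
\|m_t(F\cup F')-m_t(F)\|_1\leq C\log n\,(|F'\cap D|/V)^\theta.
$$
For $\theta=1/2$ this uses the variance of the deleted sum, and for $\theta=1$ the probability that it is nonzero.

Let $A,B$ be disjoint, with $|A|\leq k\leq l$ and $|B|\leq l$. We compare the law of $(\Phi_nG)_{A\cup B}$ with the product of the laws of $G_A$ and $(\Phi_nG)_B$. Given the cubes, the marginal density on $F\cap D$ is $1+\prod_tm_t(F)$. So the conditional total variation distance is at most
$$
C(\log n)^q\sum_D\Big(\frac{|A\cap D|}V\Big)^\theta\Big(\frac{|(A\cup B)\cap D|}V\Big)^{\theta(q-1)}\leq C(\log n)^q\Big(\frac kV\Big)^\theta\Big(\frac lV\Big)^{\tau_2}.
$$
Here we lowered the exponent $\theta(q-1)$ to $\tau_2$ and used H\"older's inequality, as $\theta+\tau_2\geq1$. The distance is at most $1$, so we may replace $\theta$ by $\tau_1$ on the right. Averaging over the cubes, we find that the total variation distance is at most
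\begin{equation}\label{tv}
\varepsilon_n\,k^{\tau_1}l^{\tau_2}n^{-a},\qquad\text{where }\varepsilon_n\to0.
\end{equation}

\emph{Non-normality at one scale.} Let $T_n=(Vb)^{-1/2}\sum_{i\in\Lambda_n}y((\Phi_nG)_i)$. A bounded number of selected cubes come within distance $n$ of $\Lambda_n$. On that region the law of $\Phi_nG$ thus has a bounded density with respect to that of $G$. In particular each moment of $T_n$ is bounded in $n$.

The factors $\psi(\Sigma_t)$ are independent and centered under the i.i.d.\ law. Expanding the density, we see that the moments of $T_n$ of order less than $q$ equal those of the i.i.d.\ case. The $q$th moment exceeds the i.i.d.\ one by
$$
q!\ \E\sum_D\prod_{t=1}^q\Big(\frac{c_n}V\sum_{i\in\Gamma_t\cap\Lambda_n}s_i\Big),\qquad\text{where } c_n=\frac{q}{2\theta}\,\E\big(\Sigma_1\psi(\Sigma_1)\big)
$$
is computed under the i.i.d.\ law. For $\theta=1$ we used that $y-e/2$ is invariant under the involution. The number $c_n$ has a positive limit, since $\Sigma_1$ is asymptotically normal with variance $1/q$.

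In the first coordinate, $D\cap\Lambda_n$ is an initial or a final segment of $D$. So the $q$ inner sums have a common sign, and each product is nonnegative. With probability bounded below, some $D\cap\Lambda_n$ has all its sides between $n/4$ and $n/2$, and the corresponding product is bounded below. Therefore $\E T_n=0$, $\E T_n^2\to1$ and $\liminf\E T_n^q>\E\mathcal N^q$. No subsequence of $(T_n)$ has a normal limit.

\smallskip
\emph{Infinitely many scales.} Let $\Psi_j=\Phi_{n_1}\circ\dots\circ\Phi_{n_j}$, with independent auxiliary randomness, where the $n_j$ are chosen inductively and increase rapidly. The range of $\Psi_j$ is at most $\ell_j=2(n_1+\dots+n_j)\leq3n_j$, and we set $\ell_0=0$. Below, $C_j$ depends only on $n_1,\dots,n_j$.

By \eqref{tv} with $B=\emptyset$, the laws of $\Psi_iG$ and $\Psi_{i-1}G$ on a set of at most $2l$ sites are within
\begin{equation}\label{cauchy}
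C_{i-1}\,\varepsilon_{n_i}\,l^{\tau_1+\tau_2}n_i^{-a}
\end{equation}
in total variation. So the finite dimensional laws of $\Psi_jG$ converge in total variation to those of a stationary field $X$.

Let $\rho(A,B)\geq m$, and choose $j$ with $2\ell_{j-1}<m\leq2\ell_j$. The $\ell_{j-1}$-neighbourhoods of $A$ and $B$ are disjoint. By \eqref{tv}, the law of $(\Psi_jG)_{A\cup B}$ is within $C_{j-1}\varepsilon_{n_j}k^{\tau_1}l^{\tau_2}n_j^{-a}$ of a law under which the two sets are independent. To prove \eqref{poly} we may assume $l^{\tau_2}\leq m^a\leq(6n_j)^a$. For $i>j$, the factor $l^{\tau_1}$ in \eqref{cauchy} can then be absorbed in $C_{i-1}$. Choosing $n_i$ such that $C_{i-1}\varepsilon_{n_i}\leq2^{-i}$, we obtain \eqref{poly} for $X$. We can also ensure that the laws of $X$ and $\Psi_jG$ on $\Lambda_{n_j}$ are within $2^{-j}$.

Suppose that $\theta=1$. We make the supports of the functions $e$ of different levels disjoint, so that the levels do not interfere. Condition on the cubes, and on each $G_i$ up to the involution of its level. Any two of the remaining signs are then independent and fair, because $q>2$. So the $X_i$ are uniform and pairwise independent, which gives (A1) and (A2). The map $\Psi_{j-1}$ does not change the function $y$ of level $j$. Hence $(n^db)^{1/2}(f_n(0)-\E f_n(0))$ has, for $n=n_j$, asymptotically the law of $T_{n_j}/2$. This proves (iii).

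Suppose that $\theta=1/2$. Then $\Phi_n$ moves each coordinate by at most $2qn^{-d/2}$, so $X_0$ has finite moments of all orders. Moreover $\Phi_n$ preserves the sum over each selected cube. For fixed $j$, the sum $\sum_{i\in\Lambda_n}(\Psi_{j-1}G-G)_i$ therefore reduces to $O(n^{d-1})$ bounded, finitely dependent boundary terms. Its variance is $O(n^{d-1})$. Its mean is both proportional to $n^d$ and $O(n^{d-1})$, so it vanishes; in particular $X$ is centered.

The sum is thus $o(n^{d/2})$ in probability. By the bounded density noted above, this remains true with $\Phi_nG$ in place of $G$. If $n_j$ is large enough, $n_j^{-d/2}\sum_{i\in\Lambda_{n_j}}X_i$ has asymptotically the law of $T_{n_j}$. This proves (ii). \hfill$\square$

\section{Annex}
\emph{Proof of Lemma \ref{sampling}.} For a set of at most $V$ sites, Chebyshev's inequality gives $\P(\nu>C_0W)\leq C_0Vb/y^2$. This event is empty if $y\geq V$.

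(a) Draw $i_1,\dots,i_k$ independently and uniformly from $A$, independently of $X$. Put
$$\tilde S=\frac{|A|}k\sum_{t=1}^k(\xi_{i_t}-\E\xi_0),$$
so that $\E(\tilde S|X)=S(A)$ and $|\tilde S|\leq2V$. Let $T$ be $\tilde S$ truncated at $\pm2y$, and let $\bar T=\E(T|X)$. For each draw, $T$ depends on at most $k$ sites. Hence $|\Cov(\bar T,F)|\leq8y\,\alpha_{k,l}(m)$ for every $\F_B$-measurable $F$ with $|F|\leq1$.

It remains to bound $\|S(A)-\bar T\|_1$, which vanishes if $y\geq V$. Let $y<V$, so that $y\leq W$. On the event $E=\{|S(A)|\leq y,\ \nu(A)\leq C_0W\}$, the summands of $\tilde S$ are bounded by $2V/k$, and their total conditional variance is at most $C_0VW/k$. Bernstein's inequality gives, on $E$,
$$
|S(A)-\bar T|\leq2V\,\P(|\tilde S-S(A)|>y\,|\,X)\leq4Ve^{-cky^2/(VW)}.
$$
Finally $\P(E^c)\leq CVb/y^2$. By the Cauchy--Schwarz inequality, $\E((|S(A)|+2y)\mathbf 1_{E^c})\leq CVb/y$.

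(b) We may assume $l<V$. Let $p=l/(2V)$, so that $u^2W\leq2p$. Form $\Gamma\subset B$ by keeping each site independently with probability $p$, and put
$$
Y=\prod_{j\in\Gamma}\Big(1+\frac{e^{\ii u\xi_j}-1}p\Big).
$$
Then $\E(Y|X)=\prod_{j\in B}e^{\ii u\xi_j}$, which equals $e^{\ii uS(B)}$ up to a constant of modulus one. The squared modulus of the factor indexed by $j$ is
$$
1+2(1-p)p^{-2}(1-\cos u\xi_j)\leq1+\chi_ju^2/p^2.
$$
Let $\tilde Y=Y$ if $|\Gamma|\leq l$ and $\nu(\Gamma)\leq2C_0pW$, and let $\tilde Y=0$ otherwise. Then $|\tilde Y|\leq e^{2C_0}$, and for each value of $\Gamma$ the variable $\tilde Y$ is $\F_\Gamma$-measurable. So $|\E(S(A)\tilde Y)|$ is bounded by the first term in (b).

On $\{\nu(B)\leq C_0W\}$ we have $\E(|Y|^2|X)\leq e^{u^2\nu(B)/p}\leq e^{2C_0}$. On the same event, Chernoff's bound gives $\P(Y\neq\tilde Y|X)\leq e^{-l/6}+e^{-pW/3}$. Since $W\leq2V$, it follows that $|\E(Y-\tilde Y|X)|\leq Ce^{-clW/V}$ there. On the complement, $|\E(Y-\tilde Y|X)|\leq C$, and the contribution is at most $CVb/y$ by the Cauchy--Schwarz inequality. \hfill$\square$

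\bigskip
\noindent\emph{Proof of Lemma \ref{entropy}.} Consider the convex function
$$
F(x)=\int_0^1\Big(x^2-\frac{2(1-\cos tx)}{t^2}\Big)\log\frac1t\,\frac{dt}t,\qquad F''(x)=2\int_0^1(1-\cos tx)\log\frac1t\,\frac{dt}t.
$$
For $|x|\geq1$, split the last integral at $1/|x|$ and bound the oscillating part by the second mean value theorem. This gives $|F''-L^2|\leq CL$ on $\R$. For $0<|x|\leq|y|$ we have $0\leq L(y)-L(x)\leq\log|y/x|$. It follows that $2F(x)\geq x^2L^2(x)-Cx^2L(x)$ and, for all $x,y$,
\begin{equation}\label{young}
x^2(L^2+CL)(y)\leq x^2(L^2+CL)(x)+C'y^2L(y).
\end{equation}

Tile $\Lambda_{2^r}$ by $N=2^{(r-s)d}$ cubes $A_c$ of side $2^s$. Let $D_c=S(A_c)/\sqrt{Vb}$ and $M_c=D_1+\dots+D_c$. With $y_c=\max(|M_{c-1}|,|M_c|)$, Taylor's formula gives
$$
F(M_c)-F(M_{c-1})\leq F'(M_{c-1})D_c+\tfrac12D_c^2(L^2+CL)(y_c).
$$
Apply \eqref{young} to $y_c$ and $x=\sqrt ND_c$, which has the law of $Z_{2^s}$. Put
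$$H^*=\max_c\E(M_c^2L^2(M_c)),\qquad e=2\sum_c|\E(F'(M_{c-1})D_c)|.$$
By the Cauchy--Schwarz inequality, $\E(M_c^2L(M_c))\leq\sqrt{C_0H^*}$, and similarly for $Z_{2^s}$. Summing over $c$, we get
$$
H^*\leq H_s+e+C\sqrt{H_s}+C\sqrt{H^*}.
$$
Completing the squares gives $\sqrt{H_r}\leq\sqrt{H^*}\leq C+\sqrt{H_s+e}$.

To bound $e$, write $M=M_{c-1}$ and
$$
\E(F'(M)D_c)=2\int_0^1\E\Big(D_c\Big(M-\frac{\sin tM}t\Big)\Big)\log\frac1t\,\frac{dt}t.
$$
Substitute $t=z\sqrt{b/V}$, so that $|tM|\leq2z$. For $z\geq z_0$ we have $t\geq V^{-2}$, and hence $\log(1/t)\leq Cr$. For $z\leq z_0$ we use $|M-t^{-1}\sin tM|\leq z^2|M|$, and this range contributes at most $Crz_0^2$. The range $z\geq z_0$ contributes at most
$$
Cr^2|\E(D_cM)|+Cr\int_{z_0}^{\sqrt{V/b}}\Theta_r(z)\frac{dz}z.
$$
Finally, $i$ and $i+j$ lie in different cubes $A_c$ for at most $dV\min(1,|j|2^{-s})$ sites $i$. Thus $\sum_c|\E(D_cM_{c-1})|\leq d\,\Delta_{s,r}$, and $e\leq e_{s,r}$. \hfill$\square$

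\bigskip
\noindent\emph{Proof of Lemma \ref{variation}.} Enumerate the cubes $A_1,\dots,A_N$ of side $h$ tiling $\Lambda_n$. Let $m$ attain the minimum in $\omega=\omega(h,n)$, let $A_c'$ be the $m$-core of $A_c$, and let $\mathcal G_c=\F_{A_1\cup\dots\cup A_c}$. Put
$$
Y_c=\frac{S(A_c)}{\sqrt{h^db}},\qquad Y_c'=\frac{S(A_c')}{\sqrt{h^db}},\qquad D_c=Y_c'-\E(Y_c'|\mathcal G_{c-1}).
$$
For any enumeration and any set $I$ of indices,
\begin{equation}\label{mart}
\Big\|\sum_{c\in I}(Y_c-Y_c')\Big\|_2\leq C\omega\sqrt{|I|},\qquad\|Y_c'-D_c\|_1\leq\frac\omega{\sqrt N}.
\end{equation}

Choose the enumeration so that each cube $B$ of side $h'$ corresponds to an interval $I_B$ of indices. Let $g(x)=\min(x^2,w^2)$ and
$$
\zeta_B=g\Big(|I_B|^{-1/2}\sum_{c\in I_B}D_c\Big)-|I_B|^{-1}\sum_{c\in I_B}g(Y_c').
$$
Since $g$ is $2w$-Lipschitz, \eqref{mart} shows that $\Q(h',n)-\Q(h,n)$ is at most the average of the $\zeta_B$, plus a variable of $L^1$ norm at most $\mu_{h'}(w)+Cw\omega$.

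Let $\mathcal G$ be the $\sigma$-algebra generated by the cubes preceding $B$. The $D_c$ are martingale differences, and $\E(D_c^2|\mathcal G)\leq\E(Y_c'^2|\mathcal G)$ for $c\in I_B$. Therefore
$$
\E(\zeta_B|\mathcal G)\leq|I_B|^{-1}\sum_{c\in I_B}\E\big((Y_c'^2-w^2)_+\big|\mathcal G\big),
$$
and the right side has mean at most $\mu_h(w)+C\omega$. The $(n/h')^d$ variables $\zeta_B-\E(\zeta_B|\mathcal G)$ are orthogonal and bounded by $2w^2$. So their average has $L^2$ norm at most $2w^2(h'/n)^{d/2}$.

These estimates bound the mean of the positive part of $\Q(h',n)-\Q(h,n)$. The difference itself has mean $\sigma_{h'}^2-\sigma_h^2$, and the identity $|x|=2x_+-x$ concludes the proof. \hfill$\square$

\bigskip
\noindent\emph{Proof of Lemma \ref{clt}.} Keep the previous notation, but list the cubes of $\Lambda_{h'}$ first. Put $x_c=D_c/\sqrt N$ for the remaining cubes. By \eqref{mart} and $h'/n\to0$, both $Z_n-\sum x_c$ and $\sum x_c^2-\eta'$ tend to zero in probability. Moreover $\E\max_cY_c^2/N\leq t^2+\mu_h(t\sqrt N)$ for every $t>0$. With \eqref{mart}, this gives $\E\max|x_c|\to0$.

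Fix $u\in\R$ and $T>0$. Let $\Pi$ be the product of the factors $1+\ii ux_c$, stopped just after the running sum of the $x_c^2$ first exceeds $T$. Then $\E(\Pi|\F_{\Lambda_{h'}})=1$. Also $|\Pi|\leq e^{u^2T/2}(1+|u|\max|x_c|)$, so $\Pi$ is uniformly integrable.

On $\{\sum x_c^2\leq T\}$, the expansion $e^{\ii x}=(1+\ii x)e^{-x^2/2+O(|x|^3)}$ shows that
$$e^{\ii u\sum x_c}-\Pi e^{-u^2\eta'/2}\to0\quad\text{in probability}.$$
On the complement, $\eta'\geq T-o_\P(1)$, so the modulus of this difference is at most $2+o_\P(1)$. Hence
$$
\limsup\big|\E e^{\ii uZ_n}-\E e^{-u^2\eta'/2}\big|\leq2\,\P(\eta\geq T).
$$
Letting $T\to\infty$ gives the result. \hfill$\square$

\end{document}
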